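\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\wX}{\widetilde X}
\allowdisplaybreaks

\title[Subsequence ergodic theorems in $L_p$]{Subadditivity defects and subsequence ergodic theorems for contractions of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

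\begin{document}

\begin{abstract}
We determine the subsequences, and more generally the positive averaging methods, along which the mean ergodic theorem holds for all linear contractions of $L_p$, $1<p<\infty$. The averages converge strongly for every contraction if and only if they converge for every unimodular scalar. This extends the Blum--Eisenberg criterion from Hilbert space to $L_p$, with no assumption of positivity or invertibility. In particular, the mean ergodic theorem along polynomials holds for every contraction of $L_p$. In place of a dilation, the proof uses a Fekete-type argument to produce an isometric part, and then records translated norms along this part in a Hilbert space.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The mean ergodic theorem says that the averages $\frac1N\sum_{n=1}^NT^n$ converge strongly whenever $T$ is a linear contraction of a reflexive Banach space. In Hilbert space it is known exactly which subsequences of the powers may be used instead. By results of Blum and Eisenberg \cite{BE} and of Lin, Olsen and Tempelman \cite{LOT}, for an increasing sequence $(n_i)_{i\in\N}$ the averages
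\begin{equation}\label{eq:averages}
\frac1N\sum_{i=1}^NT^{n_i}
\end{equation}
converge strongly for every Hilbert space contraction $T$ if and only if $\frac1N\sum_{i=1}^N\lambda^{n_i}$ converges for every $\lambda$ in the unit circle $\T$. The proof combines a unitary dilation with the spectral theorem.

Less is known outside this setting. Berend, Lin, Rosenblatt and Tempelman \cite{BLRT} showed that the scalar condition does not suffice for weakly almost periodic operators on general Banach spaces. For power bounded operators on Hilbert space, convergence along polynomials is due to ter Elst and M\"uller \cite{tEM}, and Eisner and M\"uller \cite{EM} extended it to many Hardy field sequences. On $L_p$, the available results require additional structure. Dunford--Schwartz operators are treated in \cite{LOT}. Positive contractions have an isometric dilation \cite{AS77}, and Jones, Olsen and Wierdl \cite{JOW} proved subsequence ergodic theorems for them. Eisner and Lin \cite{EL} obtained convergence along the primes for invertible operators with $\sup_{n\in\Z}\|T^n\|<\infty$. A general contraction of $L_p$ has no such dilation, and Drury \cite{Drury} showed that the norm of a polynomial in $T$ need not be bounded by that of the same polynomial in the shift. To our knowledge, the convergence of \eqref{eq:averages} for all contractions of $L_p$, $p\neq2$, has remained open even for $n_i=i^2$.

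We show that the scalar condition is sufficient for every contraction of $L_p$. No assumption on the growth or the arithmetic of the sequence is needed.

\subsection{Good sequences of measures}

Let $\N_0=\N\cup\{0\}$. For $a\in\ell_1(\N_0)$, $\lambda\in\T$ and a contraction $T$, we write
$$
\widehat a(\lambda)=\sum_{n\geq0}a(n)\lambda^n,\qquad a(T)=\sum_{n\geq0}a(n)T^n.
$$
By a \emph{measure} on $\N_0$ we mean a nonnegative element of $\ell_1(\N_0)$. A sequence of measures $(\mu_N)_{N\in\N}$ is \emph{good} if the limit
$$
c(\lambda)=\lim_{N\to\infty}\widehat\mu_N(\lambda)
$$
exists for every $\lambda\in\T$. We call $c$ its \emph{limit function}. The averages \eqref{eq:averages} correspond to $\mu_N=\frac1N\sum_{i\leq N}\delta_{n_i}$.

\subsection{Defects and Hilbert space lifts}\label{subsec:idea}

The defect argument in Lemma \ref{lem:fekete} comes from work on the vector-valued Fekete lemma. Kulikov and Shao \cite{KS} used the fact that subadditivity makes the defect $\|x\|+\|y\|-\|x+y\|$ small, and that in a uniformly convex space a small defect aligns the directions of $x$ and $y$. Blakaj, Grepstad, Kolountzakis and Liehr \cite{BGKL} combined defect estimates with a lift to Hilbert space. Building on Odell and Schlumprecht \cite{OS}, they record the translated norms $\lambda\mapsto\|x+\lambda y\|$, $\lambda\in\T$, as a vector in a Hilbert space, prove convergence there, and use small defects to return to the original space.

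Our proof resembles this scheme, for a norm that cannot be changed. Consider the averages of $T^{n_{i+j}-n_i}x$ over $0\leq j<\delta N$. Their defects vanish as $\delta\to0$, and this yields a subspace $Z$ of an ultrapower on which the extension $R$ of $T$ is a surjective isometry. For $z\in Z$ and $p>2$ we have
$$
\frac1{2\pi}\int_0^{2\pi}\|z+te^{i\theta}\xi\|_p^p\,d\theta=\|z\|_p^p+\frac{p^2t^2}4\int|z|^{p-2}|\xi|^2+o(t^2).
$$
Since $R$ preserves the first term and does not increase the left-hand side, it is a contraction between the weighted Hilbert spaces defined by the second term. This leads to convergence in measure on the support of $Z$. A second defect estimate upgrades it to convergence in norm.

Several ingredients have precedents. Averages over windows of consecutive terms appear in \cite{tEM}. Subadditivity was applied to subsequence averages by Lef\`evre, Matheron and Primot \cite{LMP}, and duality maps along almost isometric orbits by Akcoglu and Sucheston \cite{AS75}. Differentiation at a norm-preserved vector is a standard tool in the theory of contractive projections \cite{Ando,BL}. The passage from isometries of $L_p$ to isometries of $L_2$ through the Mazur map is used in \cite{BFGM}, and the operators $W_\beta$ of Section \ref{sec:lift} are a Fourier-transformed version of Maharam's extension \cite{Maharam}.

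\subsection{Main results}

Our first theorem shows that the scalars are a test space for all contractions of $L_p$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, and let $(\mu_N)_{N\in\N}$ be a sequence of measures on $\N_0$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item The sequence $(\mu_N)_{N\in\N}$ is good.
\item $\mu_N(T)$ converges strongly for every contraction $T$ of a Hilbert space.
\item $\mu_N(T)$ converges strongly for every contraction $T$ of a real or complex $L_p$-space.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is the classical part. The range of $p$ is optimal, since the usual Ces\`aro averages of the forward shift diverge on $\ell_1$ and on $\ell_\infty$.

To describe the limit, recall that $x$ is a \emph{flight vector} for $T$ if $\frac1N\sum_{n\leq N}|\langle T^nx,g\rangle|\to0$ for every functional $g$. By the Jacobs--de Leeuw--Glicksberg theorem \cite[Section~2.4]{Krengel}, a contraction of a complex reflexive space splits it into the direct sum of the space of flight vectors and the closed span of the eigenvectors with unimodular eigenvalues.

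\begin{theorem}\label{thm:limit}
Let $T$ be a contraction of a complex $L_p$-space, $1<p<\infty$, and let $(\mu_N)_{N\in\N}$ be good with limit function $c$. Then the strong limit $A$ of $\mu_N(T)$ depends only on $T$ and $c$, and $Ax=c(\lambda)x$ whenever $Tx=\lambda x$ with $\lambda\in\T$. If $c$ vanishes outside a countable set, then $Ax=0$ for every flight vector $x$.
\end{theorem}

Known estimates for exponential sums now give ergodic theorems in $L_p$. We denote the $i$-th prime by $\pi_i$.

\begin{corollary}\label{cor:examples}
Let $T$ be a contraction of an $L_p$-space, $1<p<\infty$. Let $r$ be a nonconstant polynomial with $r(\N)\subseteq\N_0$, and let $\alpha>0$ be a noninteger. Then the averages
$$
\frac1N\sum_{i=1}^NT^{r(i)},\qquad \frac1N\sum_{i=1}^NT^{r(\pi_i)},\qquad \frac1N\sum_{i=1}^NT^{\lfloor i^\alpha\rfloor}
$$
converge strongly. In the complex case the limits vanish on flight vectors. The third limit is the mean ergodic projection of $T$.
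\end{corollary}

A version with complex weights is given in Corollary \ref{cor:weights}.

\section{An isometric part from small defects}\label{sec:defects}

In this section we attach to $T$ a contraction $R$ of a larger $L_p$-space, together with a subspace $Z$ on which $R$ is a surjective isometry. The averages $\mu_N(T)$ are then represented by elements of $Z$ (Proposition \ref{prop:model}).

\subsection{Notation}

In Sections \ref{sec:defects}--\ref{sec:ultra}, the scalars are complex, $1<p<\infty$, $p\neq2$, and $q=p/(p-1)$. Adjoints refer to the pairing $\langle f,g\rangle=\int fg$. We write $L_p(G)$ for the functions vanishing outside a set $G$, and $\one_G$ also denotes multiplication by the indicator of $G$. A \emph{lattice isometry} is a linear isometry $\Gamma$ with $|\Gamma f|=\Gamma|f|$ for all $f$.

The duality map $Jf=|f|^{p-2}\overline f$ is a bijection from $L_p$ onto $L_q$. Its inverse is the duality map of $L_q$, so $|J^{-1}g|=|g|^{q-1}$. The function $Jf$ is the only $g$ with $\|g\|\leq\|f\|^{p-1}$ and $\langle f,g\rangle=\|f\|^p$. Hence every contraction $\Gamma$ between $L_p$-spaces satisfies
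\begin{equation}\label{eq:duality}
\|\Gamma f\|=\|f\|\quad\Longrightarrow\quad\Gamma^*J\Gamma f=Jf.
\end{equation}

We record the Hilbert space theorem in the form in which it will be used.

\begin{lemma}\label{lem:hilbert}
If $(\mu_N)$ is good and $W$ is a contraction of a complex Hilbert space, then $\mu_N(W)$ converges strongly.
\end{lemma}

\begin{proof}
By Sz.-Nagy's dilation theorem and the spectral theorem, for every vector $h$ there is a finite measure $\sigma_h$ on $\T$ with $\|a(W)h\|^2\leq\int|\widehat a|^2\,d\sigma_h$ for all $a\in\ell_1(\N_0)$. Take $a=\mu_N-\mu_M$. Since $|\widehat\mu_N|\leq\widehat\mu_N(1)$ is bounded, dominated convergence applies.
\end{proof}

\subsection{A Fekete-type lemma}

The following lemma is a vector-valued form of Fekete's lemma at the origin.

\begin{lemma}\label{lem:fekete}
Let $(M_\delta)_{0<\delta<1}$ be contractions of a uniformly convex Banach space such that
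\begin{equation}\label{eq:absorb}
\|M_\eta M_\delta-M_\eta\|\leq2\delta/\eta,\quad \delta,\eta\in(0,1).
\end{equation}
Then, as $\delta\to0$, the operators $M_\delta$ converge strongly to a contractive projection.
\end{lemma}

\begin{proof}
Fix a vector $\xi$ and let $L=\sup_\eta\|M_\eta\xi\|$. For all $\delta,\delta',\eta$ we have
$$
\|M_\delta\xi+M_{\delta'}\xi\|\geq\|M_\eta(M_\delta\xi+M_{\delta'}\xi)\|\geq2\|M_\eta\xi\|-\frac{2(\delta+\delta')}\eta\|\xi\|.
$$
Thus the left-hand side tends to $2L$ as $\delta,\delta'\to0$, whereas both summands have norm at most $L$. By uniform convexity, $M_\delta\xi$ converges to some $P\xi$. The operator $P$ is a contraction, and \eqref{eq:absorb} gives $M_\eta P=M_\eta$. Letting $\eta\to0$ gives $P^2=P$.
\end{proof}

\subsection{Construction of the isometric part}\label{subsec:model}

Let $(\Omega,\Prob)$ be a probability space, let $T$ be a contraction of $X=L_p(\Omega,\Prob)$, and let $(\mu_k)_{k\in\N}$ be probability measures on $\N_0$ such that
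\begin{equation}\label{eq:diffuse}
h_k:=\max_n\mu_k(n)\longrightarrow0,\quad k\to\infty.
\end{equation}
We also fix a free ultrafilter $\U$ on $\N$.

\begin{proposition}\label{prop:model}
There exist an $L_p$-space $\wX$, a contraction $R$ of $\wX$, a lattice isometry $\iota:X\to\wX$, a positive contraction $E:\wX\to X$, and a subspace $Z\subseteq\wX$ with the following properties:
\begin{enumerate}[\rm (i)]
\item $R\iota=\iota T$, $ER=TE$ and $E\iota=I$.
\item $Z$ is the range of a contractive projection, and $R$ maps $Z$ isometrically onto $Z$.
\item For every sequence $(\varphi_k)$ in the unit ball of $X^*$ there is $z\in Z$ with $\|z\|\leq1$ such that
\begin{equation}\label{eq:representation}
\lim_{k\to\U}\Big\langle\sum_{n\geq t}\mu_k(n)T^{n-t}x,\varphi_k\Big\rangle=\langle\iota x,JR^tz\rangle,\quad x\in X,\ t\in\N_0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. The ultrapower.} Let $\wX$ be the ultrapower of $L_p([0,1);X)$ along $\U$. With the coordinatewise lattice operations it is an $L_p$-space \cite[Theorem~3.3]{Heinrich}. We write $[\xi_k]$ for the class of a bounded sequence $(\xi_k)$. Let $\iota x$ be the class of the constant function $x$, and set
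$$
R[\xi_k]=[T\circ\xi_k],\qquad E[\xi_k]=\text{weak-}\!\lim_{k\to\U}\int_0^1\xi_k(s)\,ds.
$$
Then (i) holds.

\smallskip
\textbf{Step 2. Shifting along $\mu_k$.} Define the nondecreasing function $n_k:[0,1)\to\N_0$ by
$$
n_k(s)=n\quad\text{if}\quad\sum_{j<n}\mu_k(j)\leq s<\sum_{j\leq n}\mu_k(j).
$$
Its level sets are half-open intervals of length at most $h_k$. Hence $n_k(s+h_k)>n_k(s)$ whenever $s+h_k<1$. For such $s$ and $\xi\in L_p([0,1);X)$, put
$$
(S_k\xi)(s)=T^{n_k(s+h_k)-n_k(s)}\xi(s+h_k),\qquad (S_k'\xi)(s)=T^{n_k(s+h_k)-n_k(s)-1}\xi(s+h_k),
$$
and let both functions vanish for the remaining $s$. These are contractions, and $S_k$ is the product, in either order, of $S_k'$ and composition with $T$. The induced contractions $S,S'$ of $\wX$ therefore satisfy $S=RS'=S'R$.

For $0<\delta<1$, let $m_k(\delta)=\lceil\delta/h_k\rceil$ and
$$
M_{\delta,k}=\frac1{m_k(\delta)}\sum_{0\leq j<m_k(\delta)}S_k^j.
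$$
The induced contractions $M_\delta$ of $\wX$ commute with $R$ and $S'$. For $j<m_k(\delta)$ we have $jh_k<\delta$, and so
$$
\|M_{\eta,k}S_k^j-M_{\eta,k}\|\leq\frac{2j}{m_k(\eta)}\leq\frac{2\delta}\eta.
$$
This proves \eqref{eq:absorb}. Let $P$ be the projection given by Lemma \ref{lem:fekete}, and let $Z$ be its range. Then $P$ commutes with $R$ and $S'$. Since $m_k(\delta)\to\infty$, we have $SM_\delta=M_\delta$, and consequently
\begin{equation}\label{eq:inverse}
RS'P=S'RP=PRS'=P.
\end{equation}
Thus $R$ and $S'$ restrict to mutually inverse contractions of $Z$, which proves (ii).

\smallskip
\textbf{Step 3. Representation of the averages.} For $t\in\N_0$, define contractions $\Sigma_{k,t}$ with values in $X$, and functionals $\zeta_t\in\wX^*$, by
$$
\Sigma_{k,t}\xi=\int_{\{n_k\geq t\}}T^{n_k(s)-t}\xi(s)\,ds,\qquad\langle[\xi_k],\zeta_t\rangle=\lim_{k\to\U}\langle\Sigma_{k,t}\xi_k,\varphi_k\rangle.
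$$
Then $\|\zeta_t\|\leq1$, and the left-hand side of \eqref{eq:representation} equals $\langle\iota x,\zeta_t\rangle$.

The set $\{n_k\geq t\}$ is an interval $[s_0,1)$, and a change of variables shows that $\Sigma_{k,t}S_k^j\xi$ is the integral of the same function over $[s_0+jh_k,1)$. By H\"older's inequality, $\|\Sigma_{k,t}S_k^j-\Sigma_{k,t}\|\leq(jh_k)^{1/q}$. It follows that $\|M_\delta^*\zeta_t-\zeta_t\|\leq\delta^{1/q}$, and hence $P^*\zeta_t=\zeta_t$. Likewise, $\Sigma_{k,t}\xi$ and $\Sigma_{k,t+1}(T\circ\xi)$ differ by an integral over a set of length at most $h_k$, so $R^*\zeta_{t+1}=\zeta_t$.

By \eqref{eq:duality}, applied to $P$ and to $P^*$, the map $J$ takes $Z$ onto the range of $P^*$. Thus $\zeta_t=Jz_t$ with $z_t\in Z$ and $\|z_t\|\leq1$. By \eqref{eq:duality} again, $R^*JRz_t=\zeta_t=R^*\zeta_{t+1}$. Since \eqref{eq:inverse} shows that $R^*$ is injective on the range of $P^*$, we obtain $z_{t+1}=Rz_t$. Hence (iii) holds with $z=z_0$.
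\end{proof}

\section{Lifting to Hilbert space}\label{sec:lift}

Throughout this section, $R$ is a contraction of $\wX=L_p(\sigma)$, and $Z$ is a subspace with property (ii) of Proposition \ref{prop:model}. We fix a good sequence $(\mu_N)$ of probability measures. The aim is to show that the averages $\mu_N(R)$ converge in measure on the support of $Z$ (Proposition \ref{prop:local}).

\subsection{The moduli of the isometric part}

We need two classical results. The range of a contractive projection on an $L_p$-space is linearly isometric to an $L_p$-space \cite{Ando,BL}. Moreover, since $p\neq2$, a linear isometry between $L_p$-spaces maps disjointly supported functions to disjointly supported functions \cite{Lamperti}.

\begin{lemma}\label{lem:moduli}
There are a closed sublattice $Y\subseteq\wX$ and a surjective lattice isometry $V:Y\to Y$ such that the positive cone of $Y$ is $Y_+=\{|z|:z\in Z\}$, and $|Rz|=V|z|$ for all $z\in Z$. Moreover, for every $z\in Z$ the sequence $\sum_n\mu_N(n)|R^nz|^{p/2}$ converges in $L_2(\sigma)$.
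\end{lemma}

\begin{proof}
Let $\Gamma$ be a linear isometry between $L_p$-spaces. Since $\Gamma$ preserves disjointness, the rule $|\Gamma|\one_G=|\Gamma\one_G|$ extends by linearity and continuity to a lattice isometry $|\Gamma|$ with $|\Gamma f|=|\Gamma||f|$ for all $f$. If $\Gamma$ is onto, so is $|\Gamma|$. Now let $\Psi$ be a linear isometry of an $L_p$-space onto $Z$. Let $Y$ be the range of $|\Psi|$, and set $V=|\Psi|\,|\Psi^{-1}R\Psi|\,|\Psi|^{-1}$. The first assertion follows.

For $y,y'\in Y_+$ we have
$$
\int(Vy)^{p/2}(Vy')^{p/2}\,d\sigma=\int y^{p/2}(y')^{p/2}\,d\sigma.
$$
Indeed, if $y=\sum a_jy_j$ and $y'=\sum b_jy_j$ are finite sums with disjoint $y_j\in Y_+$, then both sides equal $\sum(a_jb_j)^{p/2}\|y_j\|^p$, and such pairs are dense. Consequently, $|R^nz|^{p/2}\mapsto|R^{n+1}z|^{p/2}$, $n\geq0$, extends to a linear isometry of the closed span of these functions in $L_2(\sigma)$. The last assertion now follows from Lemma \ref{lem:hilbert}.
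\end{proof}

\subsection{Translated norms}

The next lemma makes the computation in Subsection \ref{subsec:idea} precise.

\begin{lemma}\label{lem:second}
Let $2<r<\infty$, let $\Gamma$ be a contraction of a complex $L_r$-space, and suppose that $\|\Gamma v\|=\|v\|$. Then
$$
\int|\Gamma v|^{r-2}|\Gamma f|^2\leq\int|v|^{r-2}|f|^2,\quad f\in L_r.
$$
\end{lemma}

\begin{proof}
The function $w\mapsto|w|^r$ is of class $C^2$ on $\C$. Its Laplacian is $r^2|w|^{r-2}$, and its second derivatives are bounded by a multiple of $|w|^{r-2}$. Since $(|v|+|f|)^{r-2}|f|^2$ is integrable, Taylor's formula and dominated convergence give
$$
\lim_{t\to0}\frac1{t^2}\Big(\frac1{2\pi}\int_0^{2\pi}\|v+te^{i\theta}f\|^r\,d\theta-\|v\|^r\Big)=\frac{r^2}4\int|v|^{r-2}|f|^2.
$$
The expression in parentheses does not increase when $v,f$ are replaced by $\Gamma v,\Gamma f$.
\end{proof}

We apply this to $R$ if $p>2$, and to $R^*$ if $p<2$.

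\begin{lemma}\label{lem:weights}
Let $y\in Y_+$, $G=\{y>0\}$ and $G'=\{Vy>0\}$. Then the following hold.
\begin{enumerate}[\rm (i)]
\item If $p>2$ and $\xi\in\wX$ vanishes on $G$, then $R\xi$ vanishes on $G'$.
\item If $p<2$ and $\xi\in L_p(G)$, then $R\xi\in L_p(G')$.
\item In both cases, every $\xi\in L_p(G)$ satisfies
$$
\int_{G'}(Vy)^{p-2}|R\xi|^2\,d\sigma\leq\int_Gy^{p-2}|\xi|^2\,d\sigma.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z\in Z$ with $|z|=y$, so that $|Rz|=Vy$. If $p>2$, then (i) and (iii) follow from Lemma \ref{lem:second} with $v=z$.

Let $p<2$. By \eqref{eq:duality}, $R^*$ maps $JRz$ to $Jz$, and these functions have the same norm. Since $(p-1)(q-2)=2-p$, Lemma \ref{lem:second} with $r=q$ gives
$$
\int y^{2-p}|R^*\psi|^2\,d\sigma\leq\int(Vy)^{2-p}|\psi|^2\,d\sigma,\quad\psi\in L_q(\sigma).
$$
Suppose that $\xi\in L_p(G)$ and $C^2=\int_Gy^{p-2}|\xi|^2\,d\sigma<\infty$. By the Cauchy--Schwarz inequality,
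$$
|\langle R\xi,\psi\rangle|=|\langle\xi,R^*\psi\rangle|\leq C\Big(\int(Vy)^{2-p}|\psi|^2\,d\sigma\Big)^{1/2},\quad\psi\in L_q(\sigma).
$$
Hence $R\xi\in L_p(G')$, and (iii) holds. Such functions $\xi$ are dense in $L_p(G)$, which proves (ii).
\end{proof}

\subsection{Convergence on the support of the isometric part}

The weight in Lemma \ref{lem:weights}(iii) changes under $R$. We compensate for this by a family of multipliers, each of which turns $R$ into a contraction of one fixed Hilbert space.

\begin{proposition}\label{prop:local}
Let $u\in Y_+$ satisfy $u/2\leq Vu\leq2u$, and let $D=\{u>0\}$. Then
$$
\lim_{N,M\to\infty}\int_D|\mu_N(R)\xi-\mu_M(R)\xi|\,u^{p-1}\,d\sigma=0,\quad\xi\in L_p(D).
$$
\end{proposition}

\begin{proof}
We may assume that $\|u\|=1$, so that $\nu=u^p\sigma$ is a probability measure on $D$.

\smallskip
\textbf{Step 1. A commutation relation.} Let $\F$ consist of the measurable sets $G\subseteq D$ with $\one_Gu\in Y$. Since $Y$ is a closed sublattice, $\F$ is a $\sigma$-algebra on $D$, and the elements of $Y$ supported on $D$ are the functions $hu$ with $h\in L_p(D,\F,\nu)$. By the assumption on $u$, the operator $V$ maps this space onto itself. For $G\in\F$, the functions $V(\one_Gu)$ and $V(\one_{D\setminus G}u)$ are disjoint and have sum $Vu$. Hence $V(\one_Gu)=\one_{G'}Vu$ for some $G'\in\F$. The map $G\mapsto G'$ is an automorphism of $\F$ modulo null sets. It induces a $*$-automorphism $\Phi$ of $L_\infty(D,\F,\nu)$ with $V(hu)=\Phi(h)Vu$.

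Define a contraction $K$ of $L_p(\nu)$ by $Kf=u^{-1}R(fu)|_D$. Parts (i) and (ii) of Lemma \ref{lem:weights}, with $y=u$, show that
\begin{equation}\label{eq:powers}
K^nf=u^{-1}R^n(fu)|_D,\quad n\geq0.
\end{equation}
The same statements, with $y=\one_Gu$ and $y=\one_{D\setminus G}u$, show that $K$ maps functions supported on $G$ to functions supported on $G'$, and likewise for the complements in $D$. Thus $K(\one_Gf)=\one_{G'}Kf$. By linearity and continuity,
\begin{equation}\label{eq:module}
K(hf)=\Phi(h)Kf,\quad h\in L_\infty(D,\F,\nu),\ f\in L_p(\nu).
\end{equation}
In view of \eqref{eq:powers}, we have to prove that $\mu_N(K)f$ is a Cauchy sequence in $L_1(\nu)$ for every $f\in L_p(\nu)$. By density and scaling, we may assume that $|f|\leq1$.

\smallskip
\textbf{Step 2. Hilbert space contractions.} Set $\rho=Vu/u$ and $\rho_n=V^nu/u$ on $D$. These functions are $\F$-measurable, and
$$
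\rho_n=\rho\,\Phi(\rho)\cdots\Phi^{n-1}(\rho),\qquad2^{-n}\leq\rho_n\leq2^n,\qquad\int\rho_n^p\,d\nu=1.
$$
Lemma \ref{lem:weights}(iii) states that $\int\rho^{p-2}|Kg|^2\,d\nu\leq\int|g|^2\,d\nu$ for $g\in L_p(\nu)$. Hence, for every $\beta\in\R$, the operator
$$
W_\beta g=\rho^{p/2-1+i\beta}Kg
$$
maps $L_p(\nu)\cap L_2(\nu)$ into itself and extends to a contraction of $L_2(\nu)$. By \eqref{eq:module},
$$
W_\beta^nf=\rho_n^{p/2-1+i\beta}K^nf.
$$

Fix $C>1$ and a smooth compactly supported function $\chi:(0,\infty)\to[0,1]$ which equals one on $[1/C,C]$. Fourier inversion in the variable $\log s$ gives $\omega\in L_1(\R)$ with $\chi(s)=\int_\R\omega(\beta)s^{p/2-1+i\beta}\,d\beta$ for all $s>0$. Therefore
\begin{equation}\label{eq:mellin}
\sum_n\mu_N(n)\chi(\rho_n)K^nf=\int_\R\omega(\beta)\,\mu_N(W_\beta)f\,d\beta.
\end{equation}
By Lemma \ref{lem:hilbert} and dominated convergence, the right-hand side converges in $L_2(\nu)$ as $N\to\infty$.

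\smallskip
\textbf{Step 3. Removing the cutoff.} We have $\|K^nf\|_{L_p(\nu)}\leq1$ and $\nu(\rho_n>C)\leq C^{-p}$. H\"older's inequality gives
$$
\int_{\{\rho_n>C\}}|K^nf|\,d\nu\leq C^{-p/q}.
$$
Next, choose $G\in\F$ with $\Phi^n(\one_G)=\one_{\{\rho_n<1/C\}}$. Since $V$ is an isometry,
$$
\nu(G)=\|V^n(\one_Gu)\|^p=\int_{\{\rho_n<1/C\}}\rho_n^p\,d\nu\leq C^{-p}.
$$
Using \eqref{eq:module}, we obtain
$$
\int_{\{\rho_n<1/C\}}|K^nf|\,d\nu=\|K^n(\one_Gf)\|_{L_1(\nu)}\leq\|\one_Gf\|_{L_p(\nu)}\leq C^{-1}.
$$
Thus, for every $N$, the $L_1(\nu)$-distance between $\mu_N(K)f$ and \eqref{eq:mellin} is at most $C^{-p/q}+C^{-1}$. As $C$ is arbitrary, $\mu_N(K)f$ is a Cauchy sequence in $L_1(\nu)$.
\end{proof}

\section{Returning to the original space}\label{sec:ultra}

We keep the setting of Subsection \ref{subsec:model}, and assume in addition that $(\mu_k)$ is good. Let $\wX,R,\iota,E,Z$ be as in Proposition \ref{prop:model}, and let $Y,V$ be as in Lemma \ref{lem:moduli}. We show that $\mu_k(T)x$ converges in norm along $\U$ for every $x\in X$ (Proposition \ref{prop:ultra}).

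\subsection{Convergence in measure}

For $z\in Z$, let $B_z=\{\iota^*(|z|^{p-1})>0\}\subseteq\Omega$. Choose a sequence $(z_j)_{j\in\N}$ in the unit ball of $Z$ for which $\Prob(\bigcup_jB_{z_j})$ is maximal, and define
$$
u=\sum_{j\in\N}\sum_{t\in\Z}2^{-j-|t|}V^t|z_j|,\qquad D=\{u>0\},\qquad w=\iota^*(u^{p-1}),\qquad B=\{w>0\}.
$$
Then $u\in Y_+$ and $u/2\leq Vu\leq2u$. By maximality, $B$ contains every $B_z$ up to a null set. Since $\iota^*$ is positive, it follows that
\begin{equation}\label{eq:support}
\iota^*Jz\in L_q(B),\quad z\in Z.
\end{equation}
Moreover,
\begin{equation}\label{eq:weight}
\int_\Omega|f|\,w\,d\Prob=\int_D|\iota f|\,u^{p-1}\,d\sigma,\quad f\in X.
\end{equation}

\begin{lemma}\label{lem:measure}
For every $x\in L_p(B)$, the sequence $\one_B\mu_N(T)x$ converges in $L_1(\Prob)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Write $a=\mu_N-\mu_M$. All limits below are taken as $N,M\to\infty$.

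Suppose first that $p>2$. By Lemma \ref{lem:weights}(i), the function $\iota a(T)x=a(R)\iota x$ agrees on $D$ with $a(R)(\one_D\iota x)$. Proposition \ref{prop:local} and \eqref{eq:weight} give $\int|a(T)x|\,w\,d\Prob\to0$. Hence $a(T)x\to0$ in measure on $B$. These functions are bounded in $L_p$, so they tend to zero in $L_1(B)$.

Suppose now that $p<2$, and let $\xi\in L_p(D)$. By Lemma \ref{lem:weights}(ii), $a(R)\xi\in L_p(D)$. The products of $u^{p-1}$ with bounded functions are dense in $L_q(D)$, so Proposition \ref{prop:local} implies that $|a(R)\xi|\to0$ weakly. Therefore
$$
\int|a(T)E\xi|\,d\Prob=\int|Ea(R)\xi|\,d\Prob\leq\langle|a(R)\xi|,E^*\one\rangle\longrightarrow0.
$$
It remains to show that the closure of $E(L_p(D))$ contains $L_p(B)$. Let $g=Jf\in X^*$ annihilate $E(L_p(D))$. By \eqref{eq:duality}, we have $E^*g=J\iota f$, and hence $\iota f$ vanishes on $D$. By \eqref{eq:weight}, $f$ vanishes on $B$, and so does $g$. The Hahn--Banach theorem completes the proof.
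\end{proof}

\subsection{Equi-integrability}

A bounded sequence $(f_N)$ in $L_r$, $1\leq r<\infty$, is \emph{equi-integrable} if, for every $\varepsilon>0$, there is $0\leq f\in L_r$ with $\|(|f_N|-f)^+\|\leq\varepsilon$ for all $N$. A standard equivalent condition is that $\sup_N\|\one_{G_j}f_N\|\to0$ whenever the sets $G_j$ decrease to a null set. Convergent sequences are equi-integrable, and the property is preserved by positive operators and by pointwise domination.

\begin{lemma}\label{lem:means}
Let $1<r<\infty$ and $0<\alpha,\beta<r$, and let $f_n\geq0$ satisfy $\|f_n\|_r\leq1$ for all $n\in\N_0$. If the sequence $\sum_n\mu_N(n)f_n^\alpha$ is equi-integrable in $L_{r/\alpha}$, then $\sum_n\mu_N(n)f_n^\beta$ is equi-integrable in $L_{r/\beta}$.
\end{lemma}

\begin{proof}
Let $m_{\gamma,N}=(\sum_n\mu_N(n)f_n^\gamma)^{1/\gamma}$. This is nondecreasing in $\gamma$, and $\|m_{r,N}\|_r\leq1$. We have to deduce the equi-integrability of $(m_{\beta,N})_N$ in $L_r$ from that of $(m_{\alpha,N})_N$. This is clear if $\beta\leq\alpha$. Otherwise, write $1/\beta=\theta/\alpha+(1-\theta)/r$ with $0<\theta<1$. Two applications of H\"older's inequality give $m_{\beta,N}\leq m_{\alpha,N}^\theta m_{r,N}^{1-\theta}$ and
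$$
\|\one_Gm_{\beta,N}\|_r\leq\|\one_Gm_{\alpha,N}\|_r^\theta
$$
for every measurable set $G$. The claim follows.
\end{proof}

\subsection{No escape of mass}

The next lemma shows that the averages cannot concentrate on small sets or move outside $B$. Its proof is our second use of small defects.

\begin{lemma}\label{lem:escape}
Let $x\in X$, and let $(\varphi_k)$ be bounded in $X^*$. Suppose that $x$ vanishes on $B$, or that $\lim_{k\to\U}\int_B|\varphi_k|\,d\Prob=0$. Then
$$
\lim_{k\to\U}\langle\mu_k(T)x,\varphi_k\rangle=0.
$$
\end{lemma}

\begin{proof}
We may assume that $\|\varphi_k\|\leq1$. Take $z\in Z$ as in Proposition \ref{prop:model}(iii), and put $g_n=\iota^*JR^nz$ for $n\geq0$. The limit in question equals $\langle x,g_0\rangle$, and $g_n\in L_q(B)$ by \eqref{eq:support}. This settles the case where $x$ vanishes on $B$. In the other case we show that $g_0=0$.

\smallskip
\textbf{Step 1. A dominating sequence.} By Lemma \ref{lem:moduli}, the sequence $\sum_n\mu_k(n)|R^nz|^{p/2}$ is equi-integrable in $L_2(\sigma)$. Lemma \ref{lem:means} shows that $\sum_n\mu_k(n)|R^nz|^{p-1}$ is equi-integrable in $L_q(\sigma)$. Since $|g_n|\leq\iota^*(|R^nz|^{p-1})$, the sequence $\sum_n\mu_k(n)|g_n|$ is equi-integrable in $L_q(\Prob)$. By Lemma \ref{lem:means} again,
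$$
F_k=\sum_n\mu_k(n)|g_n|^{q-1}
$$
is equi-integrable in $L_p(\Prob)$. Each $F_k$ vanishes outside $B$. Thus, for every $\varepsilon>0$ there is a constant $C$ with $\|(F_k-C\one_B)^+\|_p\leq\varepsilon$ for all $k$. The hypothesis on $(\varphi_k)$ now gives
\begin{equation}\label{eq:no-overlap}
\lim_{k\to\U}\langle F_k,|\varphi_k|\rangle=0.
\end{equation}

\smallskip
\textbf{Step 2. An orbit with small defects.} By \eqref{eq:duality} and $R\iota=\iota T$, we have $T^*g_{n+1}=g_n$. Hence $\|g_n\|$ is nondecreasing, with a limit $\gamma\leq1$. Suppose that $\gamma>0$. Let $0<\varepsilon<1/2$, choose $t$ with $\|g_t\|\geq(1-\varepsilon)\gamma$, and define the unit vectors
$$
y_n=J^{-1}(g_n/\|g_n\|),\quad n\geq t.
$$
Since $\langle T^{n-t}y_t,g_n\rangle=\langle y_t,g_t\rangle=\|g_t\|\geq(1-\varepsilon)\|g_n\|$, we have
$$
\|T^{n-t}y_t+y_n\|\geq2-\varepsilon,\quad n\geq t.
$$
By uniform convexity, $\|T^{n-t}y_t-y_n\|\leq\eta(\varepsilon)$, where $\eta(\varepsilon)$ depends only on $p$ and $\varepsilon$, and tends to zero with $\varepsilon$. Furthermore, $|y_n|\leq(2/\gamma)^{q-1}|g_n|^{q-1}$. Combining \eqref{eq:representation} and \eqref{eq:no-overlap}, we obtain
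$$
\begin{aligned}
(1-\varepsilon)\gamma\leq\langle y_t,g_t\rangle&=\lim_{k\to\U}\Big\langle\sum_{n\geq t}\mu_k(n)T^{n-t}y_t,\varphi_k\Big\rangle\\
&\leq\eta(\varepsilon)+(2/\gamma)^{q-1}\lim_{k\to\U}\langle F_k,|\varphi_k|\rangle=\eta(\varepsilon).
\end{aligned}
$$
This is impossible for small $\varepsilon$. Hence $\gamma=0$, and so $g_0=0$.
\end{proof}

The two preceding results on $B$ combine to give norm convergence along $\U$.

\begin{proposition}\label{prop:ultra}
For $x\in X$, let $Ax$ be the limit in $L_1(\Prob)$ of $\one_B\mu_N(T)(\one_Bx)$ as $N\to\infty$. Then $Ax\in X$ and
$$
\lim_{k\to\U}\|\mu_k(T)x-Ax\|_p=0.
$$
\end{proposition}

\begin{proof}
The limit $Ax$ exists by Lemma \ref{lem:measure}, and it belongs to $L_p(B)$ by Fatou's lemma. The first case of Lemma \ref{lem:escape}, applied with norming functionals, shows that $\mu_k(T)(\one_{\Omega\setminus B}x)\to0$ in norm along $\U$. Hence $e_k=\mu_k(T)x-Ax$ tends to zero in $L_1(B)$ along $\U$.

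Let $\varphi_k=Je_k$. This sequence is bounded in $L_q$ and tends to zero in measure on $B$ along $\U$. Therefore $\int_B|\varphi_k|\,d\Prob\to0$ and $\langle Ax,\varphi_k\rangle\to0$ along $\U$. The second case of Lemma \ref{lem:escape} gives
$$
\lim_{k\to\U}\|e_k\|_p^p=\lim_{k\to\U}\big(\langle\mu_k(T)x,\varphi_k\rangle-\langle Ax,\varphi_k\rangle\big)=0.\qedhere
$$
\end{proof}

\section{Proofs of the main results and further consequences}\label{sec:proofs}

It remains to remove the assumptions made in Subsection \ref{subsec:model} and the dependence on the ultrafilter. We then identify the limit and treat weighted averages.

\subsection{Proof of Theorem \texorpdfstring{\ref{thm:main}}{1.1}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of (ii) and (iii) implies (i), since multiplication by $\lambda\in\T$ is a contraction of $\C$. Assume (i). The complexification of a contraction of a real Hilbert space or a real $L_p$-space is again a contraction. In the latter case, this holds because $\|f+ig\|_p^p$ is a constant multiple of $\int_0^{2\pi}\|f\cos\theta+g\sin\theta\|_p^p\,d\theta$ for real $f,g$. So we may use complex scalars, and Lemma \ref{lem:hilbert} gives (ii), as well as (iii) for $p=2$. Let $p\neq2$.

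\smallskip
\textbf{Step 1. Reductions.} The functions $\widehat\mu_N$ are uniformly bounded and converge pointwise. By Parseval's identity, $\mu_N$ converges in $\ell_2(\N_0)$ to some $\mu\geq0$, which is summable by Fatou's lemma. Write
$$
\mu_N=\mu+(\mu_N-\mu)^+-(\mu_N-\mu)^-.
$$
The last term is dominated by $\mu$ and tends to zero pointwise, hence in $\ell_1$. It therefore suffices to treat the sequence $(\mu_N-\mu)^+$, which is good and tends to zero uniformly. Its total masses converge. If their limit is zero, there is nothing to prove. Otherwise, we discard finitely many terms and normalize. Thus we may assume that the $\mu_N$ are probability measures satisfying \eqref{eq:diffuse}.

For a given vector $x$, all the functions $T^nx$ are supported on one $\sigma$-finite set $\Omega$. Replacing $T$ by the contraction $\one_\Omega T$ of $L_p(\Omega)$ does not change the orbit of $x$. After a change of density, we may assume that the underlying measure is a probability measure.

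\smallskip
\textbf{Step 2. Independence of the ultrafilter.} Let $\U$ and $\U'$ be free ultrafilters. Let $B,B'$ be the corresponding sets, and let $A,A'$ be the operators from Proposition \ref{prop:ultra}. The sequence $\one_B\mu_N(T)(\one_Bx)$ converges to $Ax$ in $L_1$ as $N\to\infty$, and to $\one_BA'(\one_Bx)$ along $\U'$. Hence $A=\one_BA'\one_B$, and by symmetry $A'=\one_{B'}A\one_{B'}$. It follows that
$$
A'=\one_{B\cap B'}A'\one_{B\cap B'},
$$
and therefore $A=\one_BA'\one_B=A'$. Thus $\mu_N(T)x$ has the same norm limit along every free ultrafilter, which means that it converges in norm.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
If two good sequences have the same limit function, then the sequence obtained by alternating their terms is good. By Theorem \ref{thm:main}, both have the same strong limit. The statement about eigenvectors is immediate.

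Suppose that $c$ vanishes outside $\{\lambda_1,\lambda_2,\dots\}\subseteq\T$. Let $x$ be a flight vector and let $g$ be a functional. For each $N$, the Bohr set
$$
\{m\in\N:|\lambda_j^m-1|<1/N\text{ for all }j\leq N\}
$$
has bounded gaps. It therefore contains some $m_N$ with $|\langle T^{m_N}x,A^*g\rangle|<1/N$. The translate of $\mu_N$ by $m_N$ has Fourier transform $\lambda^{m_N}\widehat\mu_N(\lambda)$, which converges to $c(\lambda)$ for every $\lambda\in\T$. By the first part, $T^{m_N}\mu_N(T)x\to Ax$. Since also $\mu_N(T)x\to Ax$ and $A$ commutes with $T$, we obtain
$$
\langle Ax,g\rangle=\lim_{N\to\infty}\langle T^{m_N}Ax,g\rangle=\lim_{N\to\infty}\langle T^{m_N}x,A^*g\rangle=0.
$$
As $g$ was arbitrary, $Ax=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
If $\lambda$ is not a root of unity, then the averages of $\lambda^{r(i)}$ tend to zero by Weyl's theorem, and those of $\lambda^{r(\pi_i)}$ tend to zero by the theorem of Vinogradov and Rhin \cite{Rhin}. If $\lambda$ is a root of unity, then $i\mapsto\lambda^{r(i)}$ is periodic. In this case both averages converge, the second by the prime number theorem in arithmetic progressions; see also \cite[Section~4]{EL}. The averages of $\lambda^{\lfloor i^\alpha\rfloor}$ tend to zero for every $\lambda\neq1$ \cite{BKQW}, so they have the same limit function as the usual Ces\`aro averages. The claims follow from Theorems \ref{thm:main} and \ref{thm:limit}.
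\end{proof}

\subsection{Weighted averages}

Theorem \ref{thm:main} extends to complex weights dominated by a good sequence.

\begin{corollary}\label{cor:weights}
Let $(\mu_N)$ be good, and let $a_N\in\ell_1(\N_0)$ satisfy $|a_N|\leq\mu_N$. If $\widehat a_N(\lambda)$ converges for every $\lambda\in\T$, then $a_N(T)$ converges strongly for every contraction $T$ of a complex $L_p$-space, $1<p<\infty$.
\end{corollary}

\begin{proof}
The Fourier transform of $\overline{a_N}$ at $\lambda$ is the complex conjugate of $\widehat a_N(\overline\lambda)$. Hence $\mu_N+\operatorname{Re}a_N$ and $\mu_N+\operatorname{Im}a_N$ are good sequences of measures. Apply Theorem \ref{thm:main} to these two sequences and to $(\mu_N)$.
\end{proof}

For example, by Weyl's theorem, the averages $\frac1N\sum_{j\leq N}e^{2\pi is(j)}T^{r(j)}$ converge strongly for every real polynomial $s$ and every $r$ as in Corollary \ref{cor:examples}. For power bounded operators on Hilbert space, such averages were studied in \cite{EM}.

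\section{AI disclosure}

This paper, including its proofs, was produced by a large language model. It has not been refereed or formally verified.

\end{document}
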